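\documentclass[final,1p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LS}{\mathrm{LS}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Lov\'asz--Schrijver Cuts Simulate Gomory Cuts Approximately, but Not Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lov\'asz--Schrijver cuts do not polynomially simulate Chv\'atal--Gomory cuts in derivations of linear
inequalities. For even $n$, a single rounding step turns $\sum_i x_i \ge (n-1)/2$ into $\sum_i x_i \ge n/2$. Deriving
the same inequality takes $2^n/\mathrm{poly}(n)$ Lov\'asz--Schrijver cuts, even if the cuts are semidefinite and may be
reused freely. Our second result is that a small error removes this obstruction: quasi-polynomially many
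lift-and-project cuts approximate every rounding step with polynomially bounded coefficients. Hence lift-and-project
quasi-polynomially simulates cutting-plane refutations with such coefficients. It also refutes bounded-degree Tseitin
formulas with $n^{O(\log n)}$ cuts, whereas tree-like Lov\'asz--Schrijver refutations of them can require exponential
size.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent
A cutting-plane derivation starts from a system of linear inequalities in $0/1$-variables and adds valid inequalities
one at a time until a target is reached. It is a \emph{refutation} if the target is a contradiction. Two classical ways
of producing the new inequalities are the rounding of Gomory and Chv\'atal~\cite{Chvatal73,CookCT87} and the matrix cuts
of Lov\'asz and Schrijver~\cite{LovaszS91}. The latter come in a linear version $\LS$ and a semidefinite version
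$\LS_+$, and they include the lift-and-project cuts of Balas, Ceria and Cornu\'ejols~\cite{BalasCC93}. Whether matrix
cuts can simulate rounding at polynomial cost is a question that goes back to Pudl\'ak~\cite{Pudlak99}; see
also~\cite{GrigorievHP02,Dash05,PitassiS12}.

Earlier answers concern other measures or other systems. Cook and Dash~\cite{CookD01} showed that one rounding step can
have $\LS_+$-rank $n$, but their example has a derivation with only $n$ cuts. Tree-like $\LS_+$ does not polynomially
simulate tree-like cutting planes, and it needs exponential size for Tseitin formulas on
expanders~\cite{KojevnikovI06,PitassiS12}. These bounds do not apply once a cut may be reused. Grigoriev, Hirsch and
Pasechnik~\cite{GrigorievHP02} gave short refutations of Tseitin formulas and of the symmetric knapsack problem, in
stronger systems that work with polynomial inequalities of higher degree. Hirsch and Kojevnikov~\cite{HirschK06} treated
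the converse simulation of lift-and-project by rounding. Exponential lower bounds for unrestricted $\LS_+$ proofs have
recently been announced by Sheshadri~\cite{Sheshadri26}; our subject is specifically the inequalities that are easy for
rounding.

This paper answers the question for derivations: one rounding step can cost $2^n/\mathrm{poly}(n)$ cuts in $\LS_+$,
which is optimal (Theorem~\ref{thm:lower}). The proof is phrased in the language of the covering argument of Kaibel and Weltge~\cite{KaibelW15}
for the correlation polytope. Following their work, we look at the pattern of tight and non-tight points. Each inequality
accounts for a ``valid'' set of pairs of disjoint sets, and the restriction on these sets comes from three corners of a
square forcing the fourth. Our valid sets can be counted directly, without their induction.

For refutations we obtain an upper bound instead. If the coefficients are polynomially bounded, then lift-and-project
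cuts already simulate rounding at quasi-polynomial cost (Theorems~\ref{thm:upper} and~\ref{thm:tseitin}). To our
knowledge, no subexponential bound was known here even for $\LS_+$. We do not decide whether a polynomial simulation of
refutations exists.

\section{The Main Proofs}

\noindent
Throughout, $n \ge 2$, and subsets of $[n]=\{1,\dots,n\}$ are identified with their characteristic vectors. We write
$a+i$ for $a\cup\{i\}$. An inequality is written as $L\ge 0$ with an affine function $L$, and every system contains the
bounds $x_i\ge0$ and $1-x_i\ge 0$.

An inequality $L\ge0$ is a \emph{cut of degree $D$} for a system $L_1\ge0,\dots,L_m\ge0$ if
\begin{equation}
    \label{eq:cut}
    L(x) = \sigma(x) + \sum_t \lambda_t \, \Pi_t(x) \qquad \text{for all } x\in\{0,1\}^n .
\end{equation}
Here $\sigma$ is any nonnegative function on $\{0,1\}^n$, the $\lambda_t$ are positive, and each $\Pi_t$ is a product of
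at most $D$ of the functions $L_j$. An \emph{$\LS_+$ cut} is the case in which $\sigma$ is a sum of squares of affine
functions and each $\Pi_t$ has the form $x_iL_j$ or $(1-x_i)L_j$. An \emph{$\LS$ cut} has in addition $\sigma=0$. Both
have degree two. In a derivation, every cut is added to the system and is available in all later steps.

Let $P$ be the polytope defined by the system. We call $L\ge0$ a \emph{lift-and-project cut} if, for some $i$, it holds
for all $x\in P$ with $x_i\in\{0,1\}$. Such a cut is an $\LS$ cut. Indeed, for large $M$ both $L+Mx_i$ and $L+M(1-x_i)$
are nonnegative at the vertices of $P$, so Farkas' lemma applies to them, and on $\{0,1\}^n$ we have
$L=(1-x_i)(L+Mx_i)+x_i(L+M(1-x_i))$.

\subsubsection*{Exact Derivations}

\noindent
Fix $1\le k\le n-1$ and $D\ge2$. We start from the bounds and Jeroslow's inequality~\cite{Jeroslow74}
\begin{equation}
    \label{eq:start}
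    2(x_1+\dots+x_n)\ge 2k-1,
\end{equation}
and the target is $x_1+\dots+x_n\ge k$, which one division by two with rounding provides. Call an affine function
\emph{sound} if it is nonnegative on all sets of size at least $k$. By~\eqref{eq:cut} and induction, every function
occurring in a derivation is sound. For a set $a$ of size $k-1$ put
\[
    b_L(a) := \{\, i\in[n]\setminus a : L(a+i)=0 \,\}.
\]
We say that $L$ is \emph{critical} for $a$ if $L(a)\neq0$ and $|b_L(a)|\ge2$. The following lemma is the only place
where we use that the inequalities are linear.

\begin{lemma}
    \label{lem:square}
    For every sound $L$ there is a set $U_L\subseteq[n]$ such that $L(a)<0$ and $a\cup b_L(a)=U_L$ hold whenever $L$ is
    critical for $a$.
\end{lemma}
\begin{proof}
    Write $L=c_0+\sum_p c_px_p$. Suppose that $L$ is critical for $a$, choose distinct $i,j\in b_L(a)$, and put
    $\gamma:=-L(a)$. Then $c_p=\gamma$ for all $p\in b_L(a)$. The values of $L$ at $a$, $a+i$ and $a+j$ determine the
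    fourth corner, $L(a+i+j)=\gamma$. Soundness and $\gamma\ne0$ give $\gamma>0$, that is, $L(a)<0$.

    For $p\notin a\cup b_L(a)$ we have $0<L(a+p)=c_p-\gamma$. For $p\in a$, the set $(a+i+j)\setminus\{p\}$ has size
    $k$, so $0\le\gamma-c_p$. Therefore $a\cup b_L(a)=\{p: c_p\le\gamma\}$. This set has more than $k$ elements, whereas
    $\{p:c_p<\gamma\}\subseteq a$ has fewer than $k$. Thus $\gamma$ is the $k$-th smallest of $c_1,\dots,c_n$, which
    depends on $L$ alone.
\end{proof}

\noindent
Let $\mathcal{D}$ consist of the pairs $(a,b)$ of disjoint subsets of $[n]$ with $|a|=k-1$ and $2\le|b|\le D$. We call
$R\subseteq\mathcal{D}$ \emph{valid} if $a\cup b=a'\cup b'$ for all $(a,b),(a',b')\in R$. A \emph{covering} is a family
of valid sets in which every set of size $k-1$ occurs as the first component of some pair. The next proof selects a first
critical inequality, in the manner of Haken's bottleneck counting~\cite{Haken85}.

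\begin{lemma}
    \label{lem:covering}
    A derivation of $x_1+\dots+x_n\ge k$ from~\eqref{eq:start} with $s$ cuts of degree $D$ yields a covering by $s$
    valid sets.
\end{lemma}
\begin{proof}
    To each cut $L$ of the derivation we assign
    \[
        R_L := \{\, (a,b_L(a)) : |a|=k-1,\ L \text{ is critical for } a,\ |b_L(a)|\le D \,\}.
    \]
    This set is valid by Lemma~\ref{lem:square}.

    Fix $a$ with $|a|=k-1$. The target is critical for $a$, since it vanishes at all $n-k+1\ge2$ sets $a+i$. No initial
    inequality is critical for $a$: inequality~\eqref{eq:start} is tight at no $0/1$-point, and the bounds are excluded
    by Lemma~\ref{lem:square} because $a$ satisfies them. So the first inequality $L$ that is critical for $a$ is a cut.
    Consider its representation~\eqref{eq:cut}.

    Since $L(a)<0$, some product $\Pi_t$ is negative at $a$. Each of its factors is nonzero at $a$ and, coming before
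    $L$, is not critical for $a$. Hence each factor vanishes at no more than one of the sets $a+i$. On the other hand,
    for $i\in b_L(a)$ all terms in~\eqref{eq:cut} are nonnegative at $a+i$ and add up to zero, so $\Pi_t(a+i)=0$. As
    $\Pi_t$ has at most $D$ factors, we get $|b_L(a)|\le D$, and thus $(a,b_L(a))\in R_L$.
\end{proof}

\begin{theorem}
    \label{thm:lower}
    Every derivation of $x_1+\dots+x_n\ge k$ from~\eqref{eq:start} by cuts of degree $D$ contains at least
    $\binom{n}{k-1}\big/\binom{k-1+D}{k-1}$ cuts. In particular, for even $n$ and $k=n/2$, every $\LS_+$ derivation
    contains $\Omega(2^n/n^{5/2})$ cuts.
\end{theorem}
\begin{proof}
    The pairs in a valid set have a common union of size at most $k-1+D$, so they have at most $\binom{k-1+D}{k-1}$
    different first components. A covering must supply $\binom{n}{k-1}$ of them. Now apply Lemma~\ref{lem:covering}. For
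    $D=2$ the denominator is $\binom{k+1}{2}$.
\end{proof}

\subsubsection*{Approximate Derivations and Refutations}

\noindent
From here on, all cuts are lift-and-project cuts. We say that a set $S\subseteq[0,1]^n$ has \emph{cost at most $T$} if
the following holds for every polytope $P\subseteq[0,1]^n$, every affine function $L$ and every $\Delta>0$:
\begin{quote}
    If $L\ge-\Delta$ on $P$ and $L\ge0$ on $P\cap S$, then at most $T$ successive cuts turn $P$ into a polytope on which
    $L\ge-\Delta/2$.
\end{quote}
Enlarging $S$ does not increase its cost, and the whole cube has cost zero. The set of points with $x_i\in\{0,1\}$ has
cost at most one. For a linear form $\ell$ and $\theta>0$ we put
\[
    Z(\ell,\theta) := \{\, x\in[0,1]^n : \dist(\ell(x),\Z)\le\theta \,\}.
\]
The main step shows that a case distinction over the value of $\ell$ multiplies the cost by a polynomial factor. Its
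proof maintains a parabola below $L$, represented by finitely many tangents, and raises it a little at a time.

\begin{lemma}
    \label{lem:glue}
    Let $W$ and $1/\eta$ be positive integers, and let $\ell$ be a linear form with $|\ell|\le W$ on $[0,1]^n$. Suppose
    that $Z(\ell,\eta)$ and the sets $S_v$, $v\in\Z$, all have cost at most $T$. Then
    \[
        S := \bigcup_{v\in\Z} \{\, x\in S_v : |\ell(x)-v|\le 3\eta \,\}
    \]
    has cost at most $36\,(W/\eta)^3\,T$.
\end{lemma}
\begin{proof}
    Let $P$, $L$ and $\Delta$ be as in the definition of cost for $S$. After scaling, $\Delta=1$. The polytope only
    shrinks as cuts are added, so the assumptions on $L$ stay in force. Put
    \[
        \kappa:=\frac{1}{4W^2},\qquad \gamma:=\frac{\kappa\eta^2}{4},\qquad \Gamma:=\eta\Z\cap[-W,W].
    \]
    For $g\in\Gamma$ let $t_g:=2g\ell-g^2$. This function is affine, and $t_g=\ell^2-(\ell-g)^2$ shows that
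    $\kappa t_g\le 1/4$ on the cube. We consider the statement
    \begin{equation}
        \label{eq:level}
        L \ge c+\kappa t_g \quad\text{on the current polytope, for all } g\in\Gamma .
    \end{equation}
    Initially it holds with $c=-5/4$. Once it holds with $c=-1/2$, the choice $g=0$ gives $L\ge-1/2$, as required. We
    show that, as long as $c\le-1/2$, at most $|\Gamma|\,T$ cuts increase $c$ by $\gamma$. This suffices, because
    $|\Gamma|\le 3W/\eta$ and the number of increases needed is $3/(4\gamma)=12W^2/\eta^2$.

    Assume~\eqref{eq:level}, fix $g\in\Gamma$, and define
    \[
        L' := L-c-\kappa t_g-2\gamma .
    \]
    Then $L'\ge-2\gamma$ on the current polytope, and our task is to reach $L'\ge-\gamma$ with at most $T$ cuts. Let $x$
    be a point of the current polytope. Applying~\eqref{eq:level} to a grid point within $\eta/2$ of $\ell(x)$ yields
    $L(x)\ge c+\kappa\ell(x)^2-\gamma$, and hence $L'(x)\ge\kappa(\ell(x)-g)^2-3\gamma$. Consequently,
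    \begin{equation}
        \label{eq:far}
        |\ell(x)-g|\ge\eta \quad\Longrightarrow\quad L'(x)\ge0 .
    \end{equation}

    If $\dist(g,\Z)\ge2\eta$, then~\eqref{eq:far} applies to every point of the current polytope in $Z(\ell,\eta)$. The
    cost bound for this set, used with $L'$ and $\Delta=2\gamma$, gives $L'\ge-\gamma$.

    Otherwise $|g-v|<2\eta$ for some integer $v$. Let $x$ be a point of the current polytope in $S_v$. Either
    \eqref{eq:far} applies to $x$, or $|\ell(x)-v|\le3\eta$. In the second case $x\in S$, so $L(x)\ge0$ and
    \[
        L'(x)\ \ge\ \tfrac12-\tfrac14-2\gamma\ \ge\ 0 .
    \]
    Thus $L'\ge 0$ on the part of the current polytope in $S_v$, and the cost bound for $S_v$ gives $L'\ge-\gamma$.
    Treating all $g\in\Gamma$ in turn establishes~\eqref{eq:level} with $c+\gamma$.
\end{proof}

\noindent
The \emph{weight} of a linear form is the sum of the absolute values of its coefficients.

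\begin{lemma}
    \label{lem:round}
    Let $W$ and $1/\theta$ be positive integers, and let $\ell$ be a linear form with integer coefficients and weight at
    most $W$. Then $Z(\ell,\theta)$ has cost at most $(nW/\theta)^{O(\log n)}$.
\end{lemma}
\begin{proof}
    We show by induction on $h$ that the cost is at most $\bigl(36\,(4^hW/\theta)^3\bigr)^h$ if $\ell$ involves at most
    $2^h$ variables. Taking $h=\lceil\log_2 n\rceil$ then proves the lemma.

    For $h=0$, the form is an integer multiple of some $x_i$, so $Z(\ell,\theta)$ contains all points with
    $x_i\in\{0,1\}$. For $h\ge1$, distribute the terms of $\ell$ to write $\ell=\ell_1+\ell_2$, where each summand
    involves at most $2^{h-1}$ variables. Put $\eta:=\theta/4$. By induction, $Z(\ell_1,\eta)$ and $Z(\ell_2,\eta)$ have
    cost at most $\bigl(36\,(4^hW/\theta)^3\bigr)^{h-1}$. Apply Lemma~\ref{lem:glue} to $\ell_1$, with
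    $S_v:=Z(\ell_2,\eta)$ for all $v$. The resulting set is contained in $Z(\ell,4\eta)=Z(\ell,\theta)$, and the
    additional factor is $36\,(4W/\theta)^3\le36\,(4^hW/\theta)^3$.
\end{proof}

\noindent
A \emph{rounding derivation of weight $W$} is a sequence of inequalities $\ell\ge\beta$ with integer coefficients and
forms $\ell$ of weight at most $W$. Each of them belongs to the initial system or arises from two earlier ones,
$\ell'\ge\beta'$ and $\ell''\ge\beta''$, by
\[
    \nu\ell=\lambda\ell'+\mu\ell'',\qquad \beta=\bigl\lceil(\lambda\beta'+\mu\beta'')/\nu\bigr\rceil ,
\]
with integers $0\le\lambda,\mu\le W$ and $1\le\nu\le W$. This rule contains the addition, multiplication and division
rules of the cutting-plane system~\cite{CookCT87}. Its restriction to polynomially bounded coefficients is usually
denoted by $\mathrm{CP}^*$.

\begin{theorem}
    \label{thm:upper}
    Let $0<\varepsilon<1$. If $\ell\ge\beta$ has a rounding derivation of weight $W$ with $s$ lines, then
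    $\ell\ge\beta-\varepsilon$ can be derived from the same system by $s\cdot(nW/\varepsilon)^{O(\log n)}$
    lift-and-project cuts. In particular, a rounding refutation of weight $W$ with $s$ lines yields a lift-and-project
    refutation with $s\cdot(nW)^{O(\log n)}$ cuts.
\end{theorem}
\begin{proof}
    Put $\theta:=1/\lceil 8W/\varepsilon\rceil$. We go through the lines in order and arrange, for each line
    $\ell\ge\beta$, that $\ell\ge\beta-2\theta$ holds on the current polytope. Nothing has to be done for initial lines.

    For a derived line, the integer $\lambda\beta'+\mu\beta''$ is at least $\nu(\beta-1)+1$. The inequalities already
    obtained for the two premises therefore give
    \[
        \nu\ell\ \ge\ \lambda\beta'+\mu\beta''-4W\theta\ \ge\ \nu(\beta-1)+\tfrac12 ,
    \]
    so that $\ell\ge\beta-1+1/(2W)>\beta-1+\theta$ on the current polytope. Hence $L:=\ell-\beta+\theta$ is at least
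    $-1$ there, and it is nonnegative at those of its points that lie in $Z(\ell,\theta)$. Using Lemma~\ref{lem:round} a
    total of $\lceil\log_2(1/\theta)\rceil$ times, we reach $L\ge-\theta$, that is, $\ell\ge\beta-2\theta$.

    As $2\theta\le\varepsilon$, the first claim follows. For the second, apply it to $0\ge1$ with $\varepsilon=1/2$.
\end{proof}

\noindent
Tseitin formulas can be handled directly by Lemmas~\ref{lem:glue} and~\ref{lem:round}. Let $(V,E)$ be a graph with $n$
edges, without isolated vertices, and with maximum degree $d$. Let $f\colon V\to\{0,1\}$ have odd sum, and write $f(U)$
for the sum over $U\subseteq V$. The \emph{Tseitin formula} has a variable $x_e$ for each edge. For each vertex $u$ and
each $\alpha\in\{0,1\}^{\delta(u)}$ with $\sum_e\alpha_e\not\equiv f(u)\pmod 2$, it contains the clause
\begin{equation}
    \label{eq:clause}
    \sum_{e\in\delta(u)}|x_e-\alpha_e|\ge1 ,
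\end{equation}
which is a linear inequality on the cube. Here $\delta(U)$ denotes the set of edges leaving $U$, and below $x(F)$ stands
for $\sum_{e\in F}x_e$. The tree in the next proof follows the branching strategy of Beame et al.~\cite{BeameEtAl18}.

\begin{theorem}
    \label{thm:tseitin}
    For fixed $d$, every Tseitin formula has a lift-and-project refutation with $n^{O(\log n)}$ cuts.
\end{theorem}
\begin{proof}
    Put $\eta:=1/(3d+13)$. Consider a tree in which each inner node asks for the value of a form $x(F)$ and has one child
    for every integer answer. A point of the cube \emph{follows} a path from the root if each form asked along the path
    is within $3\eta$ of the answer. By induction on the height $h$, Lemmas~\ref{lem:glue} and~\ref{lem:round} show that
    the set $S$ of points following some path to a leaf has cost at most $\bigl(36\,(n/\eta)^3\bigr)^h\,n^{O(\log n)}$.
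    We construct a tree of height $O(\log n)$ for which no point of $S$ satisfies all clauses. The definition of cost,
    used with $L=-1$ and $\Delta=1$, then yields the contradiction $-1\ge-1/2$.

    Along each path we maintain a set $U\subseteq V$ and an integer $v\not\equiv f(U)\pmod2$ such that all points
    following the path satisfy $|x(\delta(U))-v|\le6\eta$. At the root, $U=V$ and $v=0$.

    If $|U|\ge2$, split $U$ as evenly as possible into $U_1$ and $U_2$. Ask for the sums over the edges between $U_1$ and
    $U_2$, between $U_1$ and $V\setminus U$, and between $U_2$ and $V\setminus U$. Let $p$, $q_1$ and $q_2$ be the
    answers. If $q_1+q_2\neq v$, we stop; since $12\eta<1$, no point follows this path. Otherwise
    $(p+q_1)+(p+q_2)\equiv v\not\equiv f(U_1)+f(U_2)\pmod 2$. So $p+q_j\not\equiv f(U_j)\pmod2$ for some $j$, and we
    continue with $U_j$ and $p+q_j$.

    If $U=\{u\}$, ask for each $x_e$ with $e\in\delta(u)$, and stop. Suppose that a point follows this path, with answers
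    $\alpha_e$. Then $\alpha_e\in\{0,1\}$, and $\sum_e\alpha_e=v$ because $(3d+6)\eta<1$. Thus~\eqref{eq:clause} is a
    clause of the formula, and the point violates it because $3d\eta<1$. The height of the tree is at most
    $3\lceil\log_2|V|\rceil+d$.
\end{proof}

\section{Remarks on Related Results}

\subsubsection*{From the Perspective of Integer Programming}

\noindent
For $k=n/2$ and $D=2$, Theorem~\ref{thm:lower} is tight up to a polynomial factor. Indeed, let $L\ge0$ hold at all
$0/1$-points of a polytope $P\subseteq[0,1]^n$. For large $M$, the inequalities $L+M\sum_{i\le j}|x_i-v_i|\ge0$ with
$v\in\{0,1\}^j$ hold on $P$ when $j=n$. Each one for $j-1$ is a lift-and-project cut for two of those for $j$, so
$2^n-1$ cuts derive $L\ge0$.

Cuts of degree $D$ also include all cuts from disjunctions on at most $D-1$ variables, by the same Farkas argument as for
one variable. Sparse disjunctions on Jeroslow's instance were studied by Basu et al.~\cite{BasuCDJ22}. Our bound is at
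least $(n/(k-1+D))^{k-1}$ when $k-1+D\le n$. With $k=\lceil\varepsilon n/2\rceil$, it therefore remains exponential for
all $D\le(1-\varepsilon)n$, where $\varepsilon>0$ is fixed.

Lemma~\ref{lem:glue} is related to the theorem of Owen and Mehrotra~\cite{OwenM01} that cuts from single-variable
disjunctions converge to the integer hull for general integer variables. We treat partial sums as such variables, and the
tolerance $\eta$ provides a polynomial bound on the number of steps.

\subsubsection*{Consequences for Proof Complexity}

\noindent
By Theorem~\ref{thm:upper}, lift-and-project, and hence $\LS$, quasi-polynomially simulates $\mathrm{CP}^*$. This covers
the parity principle and the symmetric knapsack problem. Together with Theorem~\ref{thm:tseitin}, it shows that neither
these nor bounded-degree Tseitin formulas can give exponential lower bounds for unrestricted $\LS$. For rounding, the
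analogous upper bound for Tseitin formulas is due to Dadush and Tiwari~\cite{DadushT20}.

The bounds hold for bit size as well. Every cut we construct arises from the given data by $O(\log n)$ rescalings and
substitutions $L\mapsto L'$ from the proof of Lemma~\ref{lem:glue}. It thus has rational coefficients of polynomial
encoding length, and so do suitable Farkas multipliers.

The proof of Theorem~\ref{thm:lower} depends on feasible points that must not be cut off, so it gives no lower bound for
refutations. Two questions remain open: whether the factor $n^{O(\log n)}$ in the simulation of $\mathrm{CP}^*$ is
necessary, and whether $\LS$ can efficiently simulate refutations with exponentially large coefficients.

\begin{thebibliography}{99}

\bibitem{Chvatal73}
V.~Chv\'atal, Edmonds polytopes and a hierarchy of combinatorial problems, Discrete Math. 4 (1973) 305--337.

\bibitem{CookCT87}
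W.~Cook, C.~R. Coullard, G.~Tur\'an, On the complexity of cutting-plane proofs, Discrete Appl. Math. 18 (1987) 25--38.

\bibitem{LovaszS91}
L.~Lov\'asz, A.~Schrijver, Cones of matrices and set-functions and 0--1 optimization, SIAM J. Optim. 1 (1991) 166--190.

\bibitem{BalasCC93}
E.~Balas, S.~Ceria, G.~Cornu\'ejols, A lift-and-project cutting plane algorithm for mixed 0--1 programs, Math. Program.
58 (1993) 295--324.

\bibitem{Pudlak99}
P.~Pudl\'ak, On the complexity of the propositional calculus, in: Sets and Proofs, Cambridge University Press, 1999,
pp. 197--218.

\bibitem{GrigorievHP02}
D.~Grigoriev, E.~A. Hirsch, D.~V. Pasechnik, Complexity of semialgebraic proofs, Mosc. Math. J. 2 (2002) 647--679.

\bibitem{Dash05}
S.~Dash, Exponential lower bounds on the lengths of some classes of branch-and-cut proofs, Math. Oper. Res. 30 (2005)
678--700.

\bibitem{PitassiS12}
T.~Pitassi, N.~Segerlind, Exponential lower bounds and integrality gaps for tree-like Lov\'asz--Schrijver procedures,
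SIAM J. Comput. 41 (2012) 128--159.

\bibitem{CookD01}
W.~Cook, S.~Dash, On the matrix-cut rank of polyhedra, Math. Oper. Res. 26 (2001) 19--30.

\bibitem{KojevnikovI06}
A.~Kojevnikov, D.~Itsykson, Lower bounds of static Lov\'asz--Schrijver calculus proofs for Tseitin tautologies, in:
ICALP, 2006.

\bibitem{HirschK06}
E.~A. Hirsch, A.~Kojevnikov, Several notes on the power of Gomory--Chv\'atal cuts, Ann. Pure Appl. Logic 141 (2006)
429--436.

\bibitem{Sheshadri26}
K.~Sheshadri, Exponential lower bounds for DAG-like Lov\'asz--Schrijver proofs with squares, arXiv:2607.23471 (2026).

\bibitem{KaibelW15}
V.~Kaibel, S.~Weltge, A short proof that the extension complexity of the correlation polytope grows exponentially,
Discrete Comput. Geom. 53 (2015) 397--401.

\bibitem{Jeroslow74}
R.~G. Jeroslow, Trivial integer programs unsolvable by branch-and-bound, Math. Program. 6 (1974) 105--109.

\bibitem{Haken85}
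A.~Haken, The intractability of resolution, Theoret. Comput. Sci. 39 (1985) 297--308.

\bibitem{BeameEtAl18}
P.~Beame, N.~Fleming, R.~Impagliazzo, A.~Kolokolova, D.~Pankratov, T.~Pitassi, R.~Robere, Stabbing planes, in: ITCS,
2018.

\bibitem{BasuCDJ22}
A.~Basu, M.~Conforti, M.~Di~Summa, H.~Jiang, Complexity of branch-and-bound and cutting planes in mixed-integer
optimization~II, Combinatorica 42 (2022) 971--996.

\bibitem{OwenM01}
J.~H. Owen, S.~Mehrotra, A disjunctive cutting plane procedure for general mixed-integer linear programs, Math. Program.
89 (2001) 437--448.

\bibitem{DadushT20}
D.~Dadush, S.~Tiwari, On the complexity of branching proofs, in: CCC, 2020.

\end{thebibliography}

\end{document}
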